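\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\renewcommand\Pr{\operatorname{\mathbb P{}}}
\newcommand\E{\operatorname{\mathbb E{}}}
\newcommand\RT{\operatorname{RT}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\FF{\mathbb F}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\floor[1]{\lfloor#1\rfloor}

\title{Bollob\'as--Erd\H{o}s Graphs at the Ramsey Scale via Alterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $K_6$-free graphs with $n$ vertices, $(1/8-o(1))n^2$ edges and independence number~$o(\sqrt n)$.
This gives a negative answer to the question, left open by Balogh, Hu and Simonovits, whether the Ramsey--Tur\'an number $\RT(n,K_6,o(\sqrt{n\log n}))$ is~$o(n^2)$.
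It also shows that a theorem of Sudakov from~2003 is nearly sharp.
The construction places random edges on top of a triangle-free graph and then, following Guo and Warnke, discards every random edge that lies in a copy of~$K_4$.
As a second application, we show that at this scale the natural Tur\'an-type construction of $K_s$-free graphs is asymptotically optimal if and only if $s$ is not divisible by three.
\end{abstract}

\section{Introduction}
Ramsey--Tur\'an theory asks how Tur\'an's theorem changes when large independent sets are forbidden.
Its central object, introduced by Erd\H{o}s and S\'os~\cite{ES}, is the number $\RT(n,K_s,f)$: the maximum number of edges in an $n$-vertex $K_s$-free graph~$G$ with independence number $\alpha(G)\le f$.
In~1972 Szemer\'edi~\cite{Sz} used an early form of the \emph{regularity method} to prove $\RT(n,K_4,o(n))\le(1/8+o(1))n^2$, and in~1976 Bollob\'as and Erd\H{o}s~\cite{BE} matched this by a \emph{geometric construction} on the high-dimensional sphere.
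In~1983 Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS} extended both results to all even cliques.

The next natural scale for~$f$ is $\sqrt{n\log n}$, which is the order of the smallest independence number of an $n$-vertex triangle-free graph~\cite{AKS,Kim}.
Joining two such graphs completely shows that $\RT(n,K_5,C\sqrt{n\log n})\ge\floor{n^2/4}$ for a large constant~$C$.
In~2003 Sudakov~\cite{Sudakov} showed by \emph{dependent random choice} that somewhat below this scale even $K_6$-free graphs are sparse:
\begin{equation}\label{eq:Sudakov}
\RT\bigl(n,K_6,\sqrt n\,e^{-\omega\sqrt{\log n}}\bigr)=o(n^2)\qquad\text{whenever }\omega=\omega(n)\to\infty,
\end{equation}
see Appendix~\ref{apx}.
In~2015 Balogh, Hu and Simonovits~\cite{BHS} answered a question of Erd\H{o}s and S\'os by proving $\RT(n,K_5,o(\sqrt{n\log n}))=o(n^2)$.
For~$K_6$ they obtained the upper bound $(1/6+o(1))n^2$, and asked whether a variant of the Bollob\'as--Erd\H{o}s graph exists at this scale, or whether instead
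\begin{equation}\label{eq:question}
\RT\bigl(n,K_6,o(\sqrt{n\log n})\bigr)=o(n^2).
\end{equation}
Kim, Kim and Liu~\cite{KKL} later settled the corresponding problem for~$K_8$, and Balogh, Chen, McCourt and Murley~\cite{BCMM} studied the cliques~$K_s$ with $s\le13$.
For~$K_6$, dense examples are known under the much weaker requirement that every vertex set of linear size contains a triangle~\cite{BL,LRSS}.
To the best of our knowledge, however, \eqref{eq:question} has remained undecided.

In this paper we show that \emph{\eqref{eq:question} is false}. In fact, we prove that
\begin{equation}\label{eq:answer}
\RT\bigl(n,K_6,\sqrt n\,e^{-g}\bigr)\ge\bigl(\tfrac18-o(1)\bigr)n^2\qquad\text{whenever }g=g(n)=o\bigl(\sqrt{\log n/\log\log n}\bigr).
\end{equation}
Together with~\eqref{eq:Sudakov}, this places the transition from quadratic to subquadratic growth at $f=\sqrt n\exp(-(\log n)^{1/2+o(1)})$.
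The main new ingredient is an alteration result which, roughly speaking, takes the square root of the independence number of a triangle-free graph, while increasing its clique number by only one and keeping control of all triangles (see Section~\ref{sec:tool}).
It also gives improved lower bounds for all cliques~$K_{3r}$ (see Section~\ref{sec:applications}).

Throughout, logarithms are natural, and \emph{whp} abbreviates `with probability $1-o(1)$ as $n\to\infty$'.

\subsection{Alteration over a triangle-free graph}\label{sec:tool}
We begin by recalling why the Bollob\'as--Erd\H{o}s graph is $K_4$-free.
It consists of two sides, each inducing a triangle-free graph~$F$ with independence number~$o(n)$, and a bipartite graph of density about~$1/2$ between them.
The geometry ensures that no $F$-edge on one side is completely joined to an $F$-edge on the other side.
Now keep the bipartite graph, but replace~$F$ on each side by a graph~$G$ such that (i)~$G$ is $K_4$-free, and (ii)~every triangle of~$G$ contains an edge of~$F$.
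A copy of~$K_6$ would consist of one triangle on each side, and so it would contain two completely joined $F$-edges.
The new graph is therefore $K_6$-free.

How small can $\alpha(G)$ be?
By~(ii), each independent set of~$F$ induces a triangle-free subgraph of~$G$, so $\alpha(G)$ is at least of order $\sqrt{\alpha(F)\log\alpha(F)}$.
Our main tool comes within a factor $O(\sqrt{\log n})$ of this bound.
As usual, a \emph{blow-up} of a graph is obtained by replacing its vertices by disjoint independent sets, called \emph{classes}, and its edges by complete bipartite graphs.
The classes may have different sizes, and may be empty.

\begin{theorem}[Main alteration tool]\label{thm:tool}
There are absolute constants $C,n_0$ with the following property.
Let $n\ge n_0$, and let~$F$ be an $n$-vertex blow-up of a triangle-free graph with at most $n^{1/100}$ vertices.
Then there is a $K_4$-free graph~$G$ on~$V(F)$ such that every triangle of~$G$ contains an edge of~$F$, and
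\[
\alpha(G)\le C\sqrt{\alpha(F)}\,\log n .
\]
\end{theorem}

The graph~$G$ has two layers.
The first is a triangle-free graph~$\Gamma$.
Its independence number is necessarily too large for our purposes, but we only ask it to have no large independent set \emph{inside an independent set of~$F$}.
The second layer is a random subgraph of~$F$ with edge-probability $p=n^{-0.47}$, and it takes care of all other vertex sets.
Property~(ii) then holds automatically.

The union of the two layers has far more triangles than edges, but~$p$ is well below the density $n^{-2/5}$ at which a typical edge lies in a~$K_4$.
To obtain~(i) we use the key idea of Guo and Warnke~\cite{GW}: one can delete \emph{all} random edges that lie in copies of the forbidden graph, because in every relevant vertex set their number is controlled by an edge-disjoint family of copies.
This refines the alteration arguments of Erd\H{o}s~\cite{Erdos} and Krivelevich~\cite{Krivelevich}.
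Guo and Warnke work in~$G_{n,p}$, whereas here the idea is applied on top of the fixed graph~$\Gamma$, none of whose edges may be deleted.
We remark that two-layer constructions of a different kind underlie the recent lower bounds for~$R(3,k)$ in~\cite{CJMS,HHKP}.

Theorem~\ref{thm:tool} is proved in Section~\ref{sec:proof}, and extensions are discussed in Section~\ref{sec:extensions}.

\section{Applications to Ramsey--Tur\'an numbers}\label{sec:applications}
We now give two applications of Theorem~\ref{thm:tool}.
Both rely on the fact that every triangle of~$G$ contains an edge of~$F$, which lets the geometric obstruction of Bollob\'as and Erd\H{o}s act on triangles instead of edges.

\subsection{Forbidding $K_6$}\label{sec:K6}
The first application is the answer to~\eqref{eq:question}.
We write
\[
\lambda=\lambda(n):=\sqrt{\log n/\log\log n},
\]
and let $\Psi(u)$ denote the probability that a standard normal random variable is at least~$u$.

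\begin{theorem}[Dense $K_6$-free graphs]\label{thm:K6}
For every fixed $c>0$ and all sufficiently large~$n$, there is an $n$-vertex $K_6$-free graph with independence number at most $\sqrt n\,e^{-c\lambda}$ and minimum degree at least $(\Psi(250c)/2-o(1))n$.
\end{theorem}
\noindent
Since $\Psi(0)=1/2$, letting $c\to0$ gives~\eqref{eq:answer}.
For large~$c$ the theorem still gives quadratically many edges, so the exponent in~\eqref{eq:Sudakov} is best possible up to a factor of order $\sqrt{\log\log n}$.
Fox, Loh and Zhao~\cite{FLZ} proved the analogue of~\eqref{eq:answer} for~$K_4$, with~$n$ in place of~$\sqrt n$, by a quantitative analysis of the Bollob\'as--Erd\H{o}s graph.
The geometric part of the following proof is a variant of the arguments in~\cite{BE,FLZ}.

\begin{proof}[Proof of Theorem~\ref{thm:K6}]
Let~$n$ be large, and set
\[
u:=250c,\qquad h:=\Bigl\lfloor\frac{\log n}{200\log\log n}\Bigr\rfloor,\qquad \theta:=\bigl(4u/\sqrt h\bigr)^{1/2}.
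\]
Note that $\sqrt h\ge\lambda/15$ and $4/h\le\theta\le1/2$.
Let~$\sigma$ be the uniform probability measure on the unit sphere in~$\mathbb R^h$, and let~$P$ be a maximal set of unit vectors with pairwise distances greater than~$1/h$.
Comparing volumes of balls gives
\[
|P|\le(1+2h)^h\le(\log n)^h\le n^{1/200}.
\]
By maximality, the sphere can be partitioned into measurable cells $(C_x)_{x\in P}$ such that every point of~$C_x$ is within distance~$1/h$ of~$x$.

Let~$B$ be the graph on~$P$ in which $x,x'$ are adjacent if $\|x+x'\|<\theta$.
It is triangle-free, since for a triangle $x,x',x''$ the identity $2x=(x+x')+(x+x'')-(x'+x'')$ would give $2<3\theta$.
Next, let~$I$ be an independent set of~$B$, and set $U:=\bigcup_{x\in I}C_x$.
Any $z,z'\in U$ satisfy $\|z+z'\|\ge\theta-2/h\ge\theta/2$, and hence $\|z-z'\|^2\le4-\theta^2/4$.
So the convex hull of $U\cup\{0\}$ has diameter at most $2(1-\theta^2/16)^{1/2}$, while its volume is at least $\sigma(U)$ times that of the unit ball.
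The isodiametric inequality, which states that balls have the largest volume among all sets of a given diameter, now yields
\begin{equation}\label{eq:cells}
\sigma(U)\le(1-\theta^2/16)^{h/2}\le e^{-u\sqrt h/8}\le e^{-25c\lambda/12}.
\end{equation}

Take disjoint vertex sets $V_1,V_2$ of sizes $\floor{n/2}$ and $\ceil{n/2}$.
Give each vertex a \emph{label} from~$P$, so that for all $x\in P$ and $i\in\{1,2\}$ the number of vertices of~$V_i$ with label~$x$ differs from $\sigma(C_x)|V_i|$ by at most one.
The labels define a blow-up~$F_i$ of~$B$ on~$V_i$, and~\eqref{eq:cells} gives
\[
\alpha(F_i)\le ne^{-25c\lambda/12}+|P|\le2ne^{-25c\lambda/12}.
\]
As $|P|\le|V_i|^{1/100}$, Theorem~\ref{thm:tool} applies to~$F_i$ and produces a graph~$G_i$.
We form~$G$ from $G_1\cup G_2$ by joining a vertex of~$V_1$ with label~$x$ to a vertex of~$V_2$ with label~$y$ whenever
\begin{equation}\label{eq:cross}
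\langle x,y\rangle\ge\theta^2/4=u/\sqrt h .
\end{equation}

It remains to verify the three asserted properties.
Since $\lambda/\log\log n\to\infty$, we have
\[
\alpha(G)\le\alpha(G_1)+\alpha(G_2)\le2C\sqrt{2n}\,e^{-25c\lambda/24}\log n\le\sqrt n\,e^{-c\lambda}.
\]
For the degrees, fix $x\in P$.
If a cell~$C_y$ meets the cap $\{z:\langle x,z\rangle\ge u/\sqrt h+1/h\}$, then~\eqref{eq:cross} holds.
The measure of this cap does not depend on~$x$, and it tends to~$\Psi(u)$, because $\sqrt h\langle x,z\rangle$ is asymptotically standard normal when~$z$ has distribution~$\sigma$.
Every vertex therefore has at least $(\Psi(u)-o(1))\floor{n/2}-|P|$ neighbors on the other side.

Finally, suppose that~$G$ contains a~$K_6$.
Since $G_1$ and $G_2$ are $K_4$-free, it has exactly three vertices on each side.
It thus contains an edge of~$F_1$, with labels $x,x'$, and an edge of~$F_2$, with labels~$y,y'$.
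Summing~\eqref{eq:cross} over the four pairs between these edges gives
\begin{equation}\label{eq:BE}
\theta^2\le\langle x+x',y+y'\rangle\le\|x+x'\|\,\|y+y'\|<\theta^2,
\end{equation}
a contradiction.
\end{proof}

\subsection{Forbidding larger cliques}\label{sec:cliques}
The second application concerns the \emph{Ramsey--Tur\'an densities}
\[
\rho(s):=\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \frac{\RT\bigl(n,K_s,\delta\sqrt{n\log n}\bigr)}{n^2},\qquad s\ge4.
\]
There are $n$-vertex $K_4$-free graphs with independence number $O(n^{2/5}\log n)$, see~\cite{Spencer} or~\cite[Theorem~1]{GW}.
Completely joining $m:=\floor{(s-1)/3}$ such graphs of equal order gives the Tur\'an-type bound
\begin{equation}\label{eq:Turan}
\rho(s)\ge\tfrac12\bigl(1-\tfrac1m\bigr).
\end{equation}
The following theorem determines exactly when this bound is tight.

\begin{theorem}[Ramsey--Tur\'an densities]\label{thm:cliques}
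If $s\ge4$ is not divisible by three, then equality holds in~\eqref{eq:Turan}.
If $s=3r$ with $r\ge2$, then the inequality~\eqref{eq:Turan} is strict, and
\[
\frac{3r-5}{6r-4}\le\rho(3r)\le\frac{2r-3}{4r-2}.
\]
\end{theorem}
\noindent
The main point is the lower bound for $s=3r$.
For $K_6$, $K_9$ and~$K_{12}$ it equals $1/8$, $2/7$ and~$7/20$, whereas~\eqref{eq:Turan} gives $0$, $1/4$ and~$1/3$.
The upper bounds extend results for small~$s$ from~\cite{BHS,KKL,BCMM}.
Their proof follows the strategy of these papers and of~\cite{EHSS}: regularity and dependent random choice reduce the problem to a weighted Tur\'an problem, for which we then give a bound valid for every~$s$.

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
We start with the lower bound for $s=3r$.
Take a graph from Theorem~\ref{thm:K6} on $4n/(3r-2)+O(1)$ vertices, and $r-2$ of the above $K_4$-free graphs on $3n/(3r-2)+O(1)$ vertices each, and join these $r-1$ graphs completely.
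The result has clique number at most $5+3(r-2)<3r$ and independence number at most~$\sqrt n$.
Letting $c\to0$, we obtain
\[
\rho(3r)\ge\frac12\Bigl(1-\frac{\frac34\cdot16+9(r-2)}{(3r-2)^2}\Bigr)=\frac12\Bigl(1-\frac1{r-2/3}\Bigr)=\frac{3r-5}{6r-4}.
\]
This exceeds the right-hand side of~\eqref{eq:Turan}, where $m=r-1$.

For the upper bounds, fix $s\ge4$ and $0<\eta<1/3$, and set
\[
\kappa:=(\eta/2)^s,\qquad\gamma:=\kappa^{10},\qquad\varepsilon:=\eta\gamma^s/(4s).
\]
Let~$G$ be an $n$-vertex $K_s$-free graph with $\alpha(G)\le\delta\sqrt{n\log n}$, where~$\delta$ is sufficiently small in terms of $s,\eta$, and~$n$ is large.
By Szemer\'edi's regularity lemma (see~\cite{AS}), all but at most $\varepsilon n$ vertices can be partitioned into clusters $V_1,\dots,V_t$ of equal size, with $1/\varepsilon\le t\le T(\varepsilon)$, so that all but at most $\varepsilon t^2$ pairs of clusters are $\varepsilon$-regular.
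Call two clusters \emph{linked} if they form an $\varepsilon$-regular pair of density at least~$\eta$.
A linked pair is \emph{heavy} if its density is at least $2/3+\eta$, and \emph{light} otherwise.

\begin{claim}\label{cl:embed}
If there are $a$ pairwise linked clusters, of which $b\ge1$ are pairwise heavy, then $2a+b\le s-1$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:embed}]
It suffices to find a $K_{2a+b}$ in~$G$ when $a\le s$, since the case $a=s$, $b=1$ then also excludes $a>s$.
We process the $a$ clusters one by one, with the $b$ distinguished clusters last.
We select an edge from each of the first $a-b$ clusters, and a triangle from each of the others.
After $i$ steps, every unprocessed cluster~$V_j$ will contain a set~$U_j$ of at least $\gamma^i|V_j|$ vertices that are adjacent to all vertices selected so far.
Initially $U_j=V_j$.

Consider one step, and let~$U$ be the set belonging to the current cluster.
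Remove from~$U$ every vertex which, for some later cluster~$V_j$, has fewer than $(d_j-\varepsilon)|U_j|$ neighbors in~$U_j$, where~$d_j$ is the density between the current cluster and~$V_j$.
By regularity this removes at most $s\varepsilon|V_1|\le|U|/2$ vertices.
So the remaining set~$U'$ has at least $\gamma^sn/(4T(\varepsilon))$ vertices.

Suppose first that we need a triangle.
Triangle-free graphs on~$N$ vertices have independence number $\Omega(\sqrt{N\log N})$ by~\cite{AKS}, so for small enough~$\delta$ the set~$U'$ contains a triangle.
Each of its vertices has at least $(2/3+\eta/2)|U_j|$ neighbors in every later set~$U_j$.
The triangle thus has at least $3\eta|U_j|/2\ge\gamma|U_j|$ common neighbors in~$U_j$, as needed.

Suppose now that we need an edge.
Let~$\Pi$ be the Cartesian product of the later sets~$U_j$.
For $x\in U'$, let $\Pi_x\subseteq\Pi$ consist of the tuples all of whose entries are adjacent to~$x$, so that $|\Pi_x|\ge\kappa|\Pi|$.
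Call a pair $x,x'\in U'$ \emph{bad} if $|\Pi_x\cap\Pi_{x'}|<\gamma|\Pi|$.
Choose $J:=\floor{(\log n)/(4\log(1/\kappa))}$ elements of~$\Pi$ independently and uniformly, and let~$W$ be the set of $x\in U'$ for which~$\Pi_x$ contains all of them.
Then $\E|W|\ge\kappa^J|U'|\ge n^{-1/4}|U'|$, while the expected number of bad pairs in~$W$ is at most $n^2\gamma^J=O(n^{-1/2})$.
Deleting one vertex from each bad pair, we find a subset of~$U'$ without bad pairs that has at least $n^{-1/4}|U'|-1>\alpha(G)$ vertices.
It contains an edge, and this edge has at least $\gamma|U_j|$ common neighbors in every later set~$U_j$.
\end{proof}

Set $w_{ij}:=1$ for heavy pairs, $w_{ij}:=2/3$ for light pairs, and $w_{ij}:=0$ otherwise, including when $i=j$.
Let~$D$ be the maximum of $\sum_{i,j}w_{ij}x_ix_j$ over all probability vectors $(x_1,\dots,x_t)$, and note that $D<1$.
Considering the uniform vector, we see that
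\begin{equation}\label{eq:edges}
e(G)\le\sum_{i<j}(w_{ij}+\eta)(n/t)^2+3\varepsilon n^2\le(D/2+\eta)n^2.
\end{equation}
As in the argument of Motzkin and Straus~\cite{MS}, take a maximizing vector~$x$ whose support has minimum size~$a$.
Any two clusters in the support are linked.
Indeed, if $w_{ij}=0$, then the quadratic form changes linearly when weight is shifted between $i$ and~$j$, and we could reduce the support.
Let~$L$ be the graph of light pairs on the support, and set $b:=\alpha(L)$.
Claim~\ref{cl:embed} gives $2a+b\le s-1$.

By optimality, $\sum_jw_{ij}x_j=D$ for every $i\in V(L)$.
In terms of $y_i:=x_i/(1-D)$ this reads
\begin{equation}\label{eq:Lagrange}
y_i+\tfrac13\sum_{j\in N_L(i)}y_j=1\qquad\text{for all }i\in V(L).
\end{equation}
Let~$L'$ be the subgraph of~$L$ induced by $\{i:y_i>1/2\}$.
By~\eqref{eq:Lagrange}, a vertex~$i$ of degree~$d$ in~$L'$ satisfies $0<2y_i-1\le1-d/3$.
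Hence all components of~$L'$ are paths or cycles.
The sum of $2y_i-1$ over a component with~$v$ vertices is at most $v/3\le\floor{v/2}$ for a cycle, and at most $(v+2)/3\le\ceil{v/2}$ for a path with $v\ne2$.
If the component is a single edge~$ij$, then adding the two equations~\eqref{eq:Lagrange} gives $y_i+y_j\le3/2$, so the sum is at most one.
In each case the sum is at most the independence number of the component.
Consequently
\[
\frac2{1-D}-a=\sum_{i\in V(L)}(2y_i-1)\le\alpha(L')\le b,
\]
that is, $D\le1-2/(a+b)$.

Finally, $3b\le2a+b\le s-1$ gives $b\le m$, and so $2(a+b)\le s-1+m$.
If $3\nmid s$, then $s-1\le3m+1$ and thus $a+b\le2m$.
If $s=3r$, then $a+b\le2r-1$.
Inserting the resulting bounds on~$D$ into~\eqref{eq:edges} and letting $\eta\to0$ completes the proof.
\end{proof}

We do not determine the exact value of $\rho(3r)$.
In particular, it remains open where $\rho(6)$ lies in the interval $[1/8,1/6]$.

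\section{Proof of main alteration tool Theorem~\ref{thm:tool}}\label{sec:proof}
The proof rests on the following dichotomy for a large vertex set~$K$.
Since~$F$ has few classes, at least half of~$K$ lies in classes that contain many vertices of~$K$.
If no two of these classes are joined in~$F$, then this half is independent in~$F$, and the first layer~$\Gamma$ will provide an edge.
Otherwise $F[K]$ contains a large complete bipartite graph.
We then compare the number~$X$ of random edges in this bipartite graph with the number~$Y$ of those that lie in a~$K_4$, and show that $X>Y$.

The first layer is a random induced subgraph of Kopparty's variant~\cite{Kopparty} of Alon's triangle-free graph~\cite{Alon}.
We count its independent sets by the method of Alon and R\"odl~\cite{AR}, as in the work of Mubayi and Verstra\"ete~\cite{MV}.
The bound on~$Y$ adapts the argument of Guo and Warnke~\cite[Section~3]{GW}.
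We include all details.

\begin{proof}[Proof of Theorem~\ref{thm:tool}]
Let $V:=V(F)$, and let $M\le n^{0.01}$ be the number of classes of~$F$.
Since the classes are independent, $n^{0.99}\le\alpha(F)\le n$.
Let~$q$ be the power of two with
\[
30\sqrt{\alpha(F)}/\log n\le q<60\sqrt{\alpha(F)}/\log n,
\]
and set
\[
k:=\ceil{16q(\log q)^2},\qquad\ell:=\ceil{k/M},\qquad p:=n^{-0.47}.
\]
For large~$n$ we have
\begin{equation}\label{eq:parameters}
n^{0.49}\le q\le\sqrt n,\qquad kq\ge3000\,\alpha(F),\qquad M\le k\le n,\qquad\ell p\ge n^{0.01}.
\end{equation}
As $k=O(\sqrt{\alpha(F)}\log n)$, it suffices to construct a suitable graph~$G$ with $\alpha(G)<2k$.
We begin with the first layer.

\begin{claim}\label{cl:base}
There is a triangle-free graph~$\Gamma$ on~$V$ such that
\begin{enumerate}
\item[(a)] every vertex has at most~$np$ neighbors, and any two distinct vertices have at most~$np^2$ common neighbors;
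\item[(b)] no set of~$k$ vertices is independent in both $F$ and~$\Gamma$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:base}]
Let $\Tr:\FF_q\to\FF_2$ be the trace map, and write $v(y):=(y,y^2,y^3)$ for $y\in\FF_q\setminus\{0\}$.
Any three distinct vectors~$v(y)$ are linearly independent, by the Vandermonde determinant.
Let~$\Gamma^*$ be the Cayley graph on~$\FF_q^3$ with connection set
\[
\Sigma:=\{xv(y):\ \Tr(x)=1,\ y\ne0\}.
\]
It is regular of degree $d=q(q-1)/2$.
If $\sum_{i=1}^3x_iv(y_i)=0$, then grouping equal values of~$y_i$ and using linear independence gives $x_1+x_2+x_3=0$.
This is impossible when all three traces equal one, so~$\Gamma^*$ is triangle-free.

Next we count the representations $g=x_1v(y_1)+x_2v(y_2)$ of a vector $g\ne0$ as a sum of two elements of~$\Sigma$.
If $y_1=y_2$, then~$g$ determines~$y_1$, and~$x_1$ determines~$x_2$.
If $y_1\ne y_2$, then $g$ and~$v(y_1)$ span a plane that contains at most one further vector~$v(y)$, so~$y_1$ determines the representation.
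Hence any two distinct vertices of~$\Gamma^*$ have at most~$2q$ common neighbors.

The nontrivial eigenvalues of~$\Gamma^*$ are indexed by the nonzero polynomials $f(y)=a_1y+a_2y^2+a_3y^3$ over~$\FF_q$, and they equal
\[
\sum_{y\ne0}\sum_{x\in\FF_q}\frac{1-(-1)^{\Tr(x)}}2\,(-1)^{\Tr(xf(y))}
=\frac q2\Bigl(|\{y\ne0:f(y)=0\}|-|\{y\ne0:f(y)=1\}|\Bigr).
\]
They thus have absolute value at most $3q/2$.
By the expander mixing lemma (see~\cite[Corollary~9.2.5]{AS}), the number of adjacent pairs in $A\times A'$ differs from $d|A||A'|/q^3$ by at most $(3q/2)\sqrt{|A||A'|}$, for all vertex sets $A,A'$.
Given a nonempty set~$A$, let~$A^-$ be the set of vertices in~$A$ with at most $d|A|/(2q^3)$ neighbors in~$A$.
Taking $A'=A^-$, we obtain
\begin{equation}\label{eq:low}
|A^-|\le\sqrt{|A||A^-|}\le3q^4/d\le7q^2 .
\end{equation}

We now count the sequences $(u_1,\dots,u_k)$ of pairwise non-adjacent vertices of~$\Gamma^*$.
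Let~$A_i$ be the set of vertices with no neighbor among $u_1,\dots,u_{i-1}$, so that $u_i\in A_i$.
If $u_i\notin A_i^-$, then $|A_{i+1}|\le(1-1/(5q))|A_i|$.
As $|A_1|=q^3$, this happens for at most $w:=16q\log q$ indices~$i$.
We first choose the set of these indices, and then the vertices in order.
By~\eqref{eq:low} and $q^w\le e^k$, the number of sequences is at most
\begin{equation}\label{eq:sequences}
2^k(7q^2)^kq^w\le(14eq^2)^k .
\end{equation}

Let $\varphi:V\to\FF_q^3$ be a uniformly random injection, and join $x,y\in V$ in~$\Gamma$ if $\varphi(x)\varphi(y)\in E(\Gamma^*)$.
Then~$\Gamma$ is triangle-free.
Since $k\le n\le q^3/2$, a fixed sequence of~$k$ distinct vertices has any prescribed image with probability at most $(2/q^3)^k$.
Every maximal independent set of~$F$ is a union of classes, so~$F$ has at most $2^M\binom{\alpha(F)}k$ independent sets of size~$k$.
By~\eqref{eq:parameters} and~\eqref{eq:sequences}, property~(b) fails with probability at most
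\[
2^M\Bigl(\frac{e\,\alpha(F)}k\Bigr)^k\Bigl(\frac{28e}q\Bigr)^k\le\Bigl(\frac{56e^2\alpha(F)}{kq}\Bigr)^k\le2^{-k}.
\]

For property~(a), note that every set $A\subseteq\FF_q^3$ and every integer $j\ge1$ satisfy
\[
\Pr\bigl(|\varphi(V)\cap A|\ge j\bigr)\le\binom{|A|}j\Bigl(\frac n{q^3}\Bigr)^j\le\Bigl(\frac{e|A|n}{jq^3}\Bigr)^j.
\]
If~$A$ is a neighborhood in~$\Gamma^*$, then $|A|n/q^3\le n^{0.51}$, and we take $j=\ceil{np}\ge n^{0.53}$.
If~$A$ is the common neighborhood of two distinct vertices, then $|A|n/q^3\le2n^{0.02}$, and we take $j=\ceil{np^2}\ge n^{0.06}$.
A union bound over these at most $q^6\le n^3$ sets shows that~(a) holds whp.
\end{proof}

Fix a graph~$\Gamma$ as in Claim~\ref{cl:base}.
Let~$S$ contain each edge of $E(F)\setminus E(\Gamma)$ independently with probability~$p$, and set $G^+:=\Gamma\cup S$.
We obtain~$G$ from~$G^+$ by deleting every edge of~$S$ that lies in a $K_4$-copy of~$G^+$.
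Since~$\Gamma$ is triangle-free, every triangle of~$G$ contains an edge of $S\subseteq E(F)$.
In particular, a $K_4$-copy in~$G$ would contain an edge of~$S$, which would have been deleted.
So~$G$ is $K_4$-free, and it remains to show that whp $\alpha(G)<2k$.

We shall use two extension estimates.
Let $\pi(xy):=\Pr(xy\in E(G^+))$, which is one on the edges of~$\Gamma$ and at most~$p$ on all other pairs.
By property~(a), any two distinct vertices $x,y$ satisfy
\begin{equation}\label{eq:ext2}
\sum_{z\notin\{x,y\}}\pi(xz)\pi(yz)\le np^2+2p\cdot np+np^2=4np^2.
\end{equation}
If $xyz$ is a triangle of $\Gamma\cup F$, then one of its edges lies in~$\Gamma$, because~$F$ is triangle-free.
Hence $x,y,z$ have no common neighbor in~$\Gamma$, and property~(a) gives
\begin{equation}\label{eq:ext3}
\sum_{u\notin\{x,y,z\}}\pi(xu)\pi(yu)\pi(zu)\le3p\cdot np^2+3p^2\cdot np+np^3=7np^3.
\end{equation}
Set $\xi:=n^{-1/3}$, so that $7np^3\le\xi$ and $28n^2p^5\le\xi$ for large~$n$.
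Combining~\eqref{eq:ext2} and~\eqref{eq:ext3}, every edge~$f$ of $\Gamma\cup F$ satisfies
\begin{equation}\label{eq:ext4}
\sum_{H\ni f}\ \prod_{f'\in E(H)\setminus\{f\}}\pi(f')\le\xi,
\end{equation}
where the sum is over all $K_4$-copies~$H$ in $\Gamma\cup F$ that contain~$f$.

\begin{claim}\label{cl:degree}
Whp every edge of~$G^+$ lies in at most $66$ copies of~$K_4$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:degree}]
Fix an edge $f=xy$ of $\Gamma\cup F$.
A \emph{$j$-chain at~$f$} is a sequence $(H_1,\dots,H_j)$ of $K_4$-copies in $\Gamma\cup F$, all containing~$f$, in which each copy has a vertex outside the earlier copies.
Let~$Z_j$ be the number of $j$-chains at~$f$ that are contained in~$G^+$.
By~\eqref{eq:ext4} we have $\E Z_1\le\xi$.

Consider the ways of extending a given $j$-chain by a copy~$H_{j+1}$.
If~$H_{j+1}$ has two new vertices, then its five edges other than~$f$ are new, and~\eqref{eq:ext4} applies.
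If it has one new vertex~$u$, then the three edges at~$u$ are new, and its other vertices form a triangle $xyz$ of $\Gamma\cup F$.
There are at most~$2j$ choices for~$z$, and~\eqref{eq:ext3} applies to each of them.
By independence of the edges, it follows that $\E Z_{j+1}\le(2j+1)\xi\,\E Z_j$.

Hence $\E Z_7=O(n^{-7/3})$, and whp~$G^+$ contains no $7$-chain at any edge.
In this case a longest chain at~$f$ in~$G^+$ covers at most $12$ vertices other than $x$ and~$y$.
By maximality it covers the vertices of every $K_4$-copy of~$G^+$ that contains~$f$, so there are at most $\binom{12}2=66$ such copies.
\end{proof}

Call a pair $(A,A')$ of disjoint $\ell$-vertex sets \emph{admissible} if all pairs between $A$ and~$A'$ belong to $E(F)\setminus E(\Gamma)$.
Fix such a pair.
Let~$X$ be the number of edges of~$S$ between $A$ and~$A'$, and let~$Y$ be the number of these edges that lie in a $K_4$-copy of~$G^+$.
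Then~$G$ has exactly $X-Y$ edges between $A$ and~$A'$.
Since $X\sim\Bin(\ell^2,p)$, the Chernoff bound gives
\begin{equation}\label{eq:X}
\Pr\bigl(X\le\ell^2p/2\bigr)\le e^{-\ell^2p/8}.
\end{equation}

To bound~$Y$, let~$\mathcal H$ be the family of $K_4$-copies in~$G^+$ with an edge between $A$ and~$A'$, and let~$Z$ be the maximum size of an edge-disjoint subfamily.
Every member of~$\mathcal H$ contains one of the $6Z$ edges of a fixed maximum subfamily.
On the event of Claim~\ref{cl:degree} we therefore have
\begin{equation}\label{eq:YZ}
Y\le6|\mathcal H|\le6\cdot66\cdot6Z\le2400Z .
\end{equation}
By~\eqref{eq:ext4} we have $\mu:=\E|\mathcal H|\le\xi\ell^2p$.
Edge-disjoint copies appear independently, so summing over all families of~$j$ edge-disjoint copies gives the inequality $\Pr(Z\ge j)\le\mu^j/j!\le(e\mu/j)^j$ of Erd\H{o}s and Tetali~\cite{ET}.
With $j:=\ceil{\ell^2p/5000}$, we obtain
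\begin{equation}\label{eq:Z}
\Pr\bigl(Z\ge\ell^2p/5000\bigr)\le(5000e\xi)^j\le e^{-\ell^2p/5000}.
\end{equation}
There are at most~$n^{2\ell}$ admissible pairs, and $\ell p\ge n^{0.01}$.
A union bound over~\eqref{eq:X} and~\eqref{eq:Z}, together with Claim~\ref{cl:degree} and~\eqref{eq:YZ}, thus shows that whp every admissible pair satisfies $Y<\ell^2p/2<X$.
Fix such an outcome, so that~$G$ has an edge between the two sets of every admissible pair.

Suppose that~$K$ is an independent set of~$G$ with $|K|=2k$.
Since $\Gamma\subseteq G$, it is also independent in~$\Gamma$.
Call a class of~$F$ \emph{popular} if it contains at least~$\ell$ vertices of~$K$.
The other classes contain at most $M(\ell-1)<k$ vertices of~$K$ in total, so more than~$k$ vertices of~$K$ lie in popular classes.
By property~(b) these vertices are not independent in~$F$, and hence two popular classes are completely joined in~$F$.
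Choosing~$\ell$ vertices of~$K$ from each of them gives an admissible pair inside~$K$, and thus an edge of $G[K]$.
This contradiction shows that $\alpha(G)<2k$.
\end{proof}

\section{Extensions}\label{sec:extensions}
The construction of Section~\ref{sec:K6} also works with more than two sides.
This determines which cliques are forced by a positive density of $K_j$-copies.
For $j\ge2$ and $s\ge4$, define $\rho_j(s)$ like~$\rho(s)$, but maximizing the number of $K_j$-copies instead of edges, and dividing by~$n^j$ instead of~$n^2$.

\begin{theorem}\label{thm:counts}
For all $j\ge2$ and $s\ge4$, we have $\rho_j(s)>0$ if and only if $s\ge2j+2$.
\end{theorem}
\begin{proof}
Suppose that $s\le2j+1$, and consider the regular partition from the proof of Theorem~\ref{thm:cliques}.
By Claim~\ref{cl:embed} with $b=1$, no~$j$ clusters are pairwise linked.
So every $K_j$-copy contains one of the at most $\eta n^2$ edges that do not join linked clusters.
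There are thus at most $\eta n^j$ copies, and $\rho_j(s)=0$ follows.

For $s\ge2j+2$ we repeat the construction of Theorem~\ref{thm:K6} with $c=1$ and with~$j$ sides of almost equal size, using~\eqref{eq:cross} between any two sides.
The independence number is again at most~$\sqrt n$.
By~\eqref{eq:BE}, a clique has three vertices on at most one side, so the clique number is at most $2j+1$.
If $z_1,\dots,z_j$ are independent uniform unit vectors in~$\mathbb R^h$, then the $\binom j2$ variables $\sqrt h\langle z_i,z_{i'}\rangle$ converge jointly to independent standard normal variables.
This follows by writing each~$z_i$ as a normalized Gaussian vector and applying the multivariate central limit theorem.
Replacing the~$z_i$ by the labels of their cells changes each inner product by at most~$2/h$.
Hence the graph contains at least $\bigl(\Psi(250)^{\binom j2}-o(1)\bigr)(n/j)^j$ copies of~$K_j$.
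\end{proof}

One can also ask whether there are dense $K_{2t}$-free graphs whose independence number has smaller order than that of every $K_t$-free graph on the same number of vertices; see~\cite{BHS}.
The case $t=2$ is the theorem of Bollob\'as and Erd\H{o}s, and $t=3$ is Theorem~\ref{thm:K6}.
Our argument does not cover $t\ge4$.
There the relevant scale is $n^{1/(t-1)+o(1)}$, see~\cite{Bradac}, so the random layer would need an edge-probability above $n^{-1/(t-1)}$.
On the other hand, deleting all edges in $K_{t+1}$-copies is only affordable below $n^{-2/(t+2)}$.
These two requirements conflict for $t\ge4$, and we leave this case open.

\small
\normalsize

\appendix
\section{Appendix: Sudakov's upper bound}\label{apx}
For comparison with Theorem~\ref{thm:K6}, we recall the dependent random choice argument behind~\eqref{eq:Sudakov}, which is due to Sudakov~\cite{Sudakov}.
Fix $0<\eta<1/2$.
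Suppose that~$G$ is an $n$-vertex $K_6$-free graph with at least $\eta n^2$ edges and $\alpha(G)\le\sqrt n\,e^{-\omega\sqrt{\log n}}$, where $\omega\to\infty$ and~$n$ is large.
Since $R(3,\alpha+1)\le\binom{\alpha+2}2\le3\alpha^2$ for $\alpha\ge1$, every set of $N:=3\alpha(G)^2$ vertices contains a triangle.
Each triangle therefore has fewer than $N\le3ne^{-2\omega\sqrt{\log n}}$ common neighbors.

Let~$W$ be the common neighborhood of $j:=\ceil{2\sqrt{\log n}/\omega}$ independent uniform vertices.
By convexity $\E|W|\ge(2\eta)^jn$, while the expected number of triangles in~$W$ is at most $n^3(N/n)^j\le3^j/n\le1$.
Deleting one vertex from each triangle, we find a triangle-free set with at least $(2\eta)^jn-1\ge N$ vertices, which is a contradiction.

\end{document}
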